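# MINIMAX RATES FOR ONE-SIDED MATRIX COMPLETION THROUGH ADJUSTED RAW COVARIANCES

Claude

*Autonomous unpublished manuscript*

In one-sided matrix completion, only $k$ random entries are seen in each row of an $n\times d$ matrix $X$ of rank $r$, and the target is $X^TX/n$. For bounded entries and $k=2$, Cao, Liang and Valiant obtained a mean squared error per entry of order $rd\log d/n$, without a lower bound. We show that for each fixed $k$ the minimax risk has exact order $\min\{rd/n,\sqrt{d/n}\}$ whenever $n\ge d\ge r\ge k+3$ and $d$ is large enough. When $k$ grows, the risk has order $rd/(nk^2)$ over a wide range of parameters on both sides of $k=r$. Two polynomial time estimators attain these rates without incoherence or eigenvalue conditions. The first pools products of entries within rows, and the second adjusts these products by a fitted mean. The lower bound uses noiseless matrices of rank at most $r$. In the Gaussian factor model, the number of rows needed to recover the row space has order $r^2d/k^2$.

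**1. Introduction.** Matrix completion is a standard way to fill in a partly observed table of low rank [Candès and Recht (2009)], and the sample size for exact recovery of an incoherent matrix has recently been determined up to constants [Hariri (2026), Yan et al. (2026)]. This theory needs more observed entries in each row than the rank. Long tables, such as low-coverage genotype panels, often have far fewer. Their rows cannot be completed, but the second moment matrix and the row space may still be estimable. Cao, Liang and Valiant (2023) called this problem one-sided matrix completion.

For two entries per row, they proved the error bound $rd\log d/n$, which leads to a sample size of order $r^2d\log d$. Their evidence that the quadratic dependence on rank is necessary was numerical. Zhang et al. (2026) allowed an average of $k$ entries per row in an incoherent factor model, and gave a guarantee for $n$ of order $r^5d\log d/k^2$. Spectral methods with diagonal deletion were analyzed by Montanari and Sun (2018) and Cai et al. (2021). The sampling condition in the latter amounts to $n\gtrsim r^2d/k^2$, multiplied by powers of a logarithm, the incoherence and the condition number. Stephan and Zhu (2024) obtained weak recovery without logarithms for incoherent matrices of fixed rank. Related work on covariance estimation with missing entries includes Lounici (2014) and Abdalla (2024). To our knowledge, no lower bound for noiseless data displays the dependence on $r$ and $k$, and the minimax rate has been open even for $k=2$.

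Our approach comes from sparse longitudinal data analysis. Building on Yao, Müller and Wang (2005), Jiang and Wang (2010) estimate a covariance function from very few measurements per subject. They subtract a fitted mean that depends on the subject's covariate, multiply the residuals of two different measurements, and pool these "raw covariances" across subjects. We regard rows as subjects and columns as measurement times. There is no smoothness across columns, so a convex projection replaces their smoother. There is also no covariate, so part of a row's own entries is used to fit its mean.

The goal of this paper is to determine the minimax rate. Up to the restrictions stated in Section 3, it is the number of parameters, $rd$, divided by the number of within-row pairs, $nk^2$. The unadjusted raw covariances attain this rate for $k\le r$. For $k>r$ their error has an additional term of order $d/(nk)$, and the mean adjustment reduces this term by the required factor $r/k$.

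Section 2 describes the model and the two estimators. Section 3 gives the upper and lower bounds, and Section 4 applies them to row space recovery. Section 5 concludes, and the proofs are in the Appendix.

**2. Methodology.** We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|A\|_{\infty\to1}=\max\{u^TAv:\|u\|_\infty,\|v\|_\infty\le1\}$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

2.1. *Model.* Throughout, $2\le k\le d\le n$ and $1\le r\le d$. Let $X\in[-1,1]^{n\times d}$ be a fixed matrix with rows $x_1,\dots,x_n$. Independent uniformly random subsets $S_1,\dots,S_n$ of $\{1,\dots,d\}$ of size $k$ are drawn, and we observe $S_i$ and $X_{ij}$, $j\in S_i$. The target and the loss are

$$\Theta=n^{-1}X^TX,\qquad \mathcal L(\hat\Theta,\Theta)=d^{-2}\|\hat\Theta-\Theta\|_F^2 .$$

Let $\mathcal X_r$ consist of the matrices in $[-1,1]^{n\times d}$ of rank at most $r$, and define

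$$\mathcal R=\inf_{\hat\Theta}\sup_{X\in\mathcal X_r}E\,\mathcal L(\hat\Theta,\Theta),\qquad \Lambda=nk^2/d .$$

Note that $\Theta$ belongs to the convex set $\mathcal C$ of symmetric positive semidefinite $d\times d$ matrices with diagonal entries at most one.

2.2. *Estimation.* From $S_i$ we can produce $b$ independent uniformly random subsets of size $h=\lfloor k/b\rfloor$, all contained in $S_i$. To do so, draw $b$ such subsets without looking at $S_i$, and map their union into $S_i$ by a uniformly random injection. We call the resulting sets batches.

Let $S_{i1},S_{i2}$ be two batches, and let $\hat X\in[-1,1]^{n\times d}$, with rows $\hat x_i$, be independent of all these pairs. Put

$$(2.1)\qquad z_{it}=\hat x_i+\frac dh\sum_{j\in S_{it}}(X_{ij}-\hat X_{ij})e_j,\qquad G=\frac1n\sum_{i=1}^n z_{i1}z_{i2}^T,$$

where $e_j$ is the $j$th unit vector. The vector $z_{it}$ is the difference estimator of survey sampling [Cassel, Särndal and Wretman (1976)] and is unbiased for $x_i$. Because the two factors come from independent batches, the pooled raw covariance $G$ is unbiased for $\Theta$. Our estimator is

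$$(2.2)\qquad \hat\Theta=\arg\min_{M\in\mathcal C}\|M-(G-\tau\,\mathrm{Id})\|_F ,$$

which can be computed by semidefinite programming.

2.2.1. *uRC.* The unadjusted raw covariance estimator uses $b=2$ and $\hat X=0$.

2.2.2. *mRC.* The mean adjusted estimator needs $k\ge3$ and uses $b=3$. From the additional batch $S_{i0}$, form the matrix $Z_0$ with rows $(d/h)\sum_{j\in S_{i0}}X_{ij}e_j$. Take its best approximation of rank $r$ and clip the entries to $[-1,1]$. The result is $\hat X$.

2.3. *Choice of the threshold.* Let $\lambda=nh^2/d$, so that $\lambda\asymp\Lambda$. Both estimators use $\tau=C_*d/\sqrt\lambda$, where $C_*$ is the absolute constant in Lemma B.3. In particular, uRC does not require knowledge of the rank.

**3. Minimax results.** All bounds below hold in finite samples.

*Upper bounds.* The first result is an oracle inequality that makes no assumption on the rank of $X$.

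THEOREM 3.1. *For every $X\in[-1,1]^{n\times d}$ and every $B\in\mathcal C$, uRC satisfies*

$$(3.1)\qquad E\,\mathcal L(\hat\Theta,\Theta)\le C\Big\{\mathcal L(B,\Theta)+\frac{\operatorname{rank}(B)+k}{\Lambda}\Big\}.$$

*Consequently, its risk on $\mathcal X_r$ is at most $C\min\{(r+k)/\Lambda,\ \Lambda^{-1/2}\}$.*

THEOREM 3.2. *If $k\ge3$ and $n\ge d\log^4d$, the risk of mRC on $\mathcal X_r$ is at most $Cr/\Lambda$.*

*Lower bounds.* Let $\ell=\min(k,\log n)$.

THEOREM 3.3. *There is an absolute constant $c_0>0$ with the following property. Suppose that $k\le c_0d$, and that either $k\le c_0r$ or $r\ge c_0^{-1}\log(nk/d)$. Then*

$$\mathcal R\ge c\min\{r/\Lambda,\ (\ell\Lambda)^{-1/2}\}.$$

COROLLARY 3.4. (a) *Fix $k\ge2$. There is $d_0(k)$ such that, for all $n\ge d\ge r\ge k+3$ with $d\ge d_0(k)$,*

$$\mathcal R\asymp\min\{rd/n,\ \sqrt{d/n}\},$$

*with constants depending only on $k$.*

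(b) *Let $k\le c_0d$ and $n\ge\ell r^2d/k^2$. Suppose that $k\le c_0r$, or that $r\ge c_0^{-1}\log n$ and $n\ge d\log^4d$. Then, with absolute constants,*

$$\mathcal R\asymp\frac{rd}{nk^2}.$$

*Remarks.* 1. If $\Theta$ has $r$ eigenvalues of order $d/r$, then $d^{-2}\|\Theta\|_F^2\asymp1/r$, so a useful error has the form $\varepsilon/r$ with $\varepsilon$ small. By part (a), guaranteeing this error over $\mathcal X_r$ takes $n\asymp r^2d/\varepsilon$ rows when $k$ is fixed. Thus the factor $r^2$ of Cao, Liang and Valiant (2023) is necessary, and their factor $\log d$ is not.

2. The second case of part (b) allows $k$ to be much larger than $r$. The rate is then faster than $d/(nk)$, the reciprocal of the number of observations per column. This does not conflict with exact completion theory, because $\mathcal X_r$ contains coherent matrices.

3. We do not obtain the exact order for all growing $k$. When $n<\ell r^2d/k^2$, our bounds can differ by the factor $\sqrt\ell\le\sqrt{\log n}$. When $k$ is comparable to or larger than $r$, the lower bound needs a rank that is at least logarithmic. When $k$ is much larger than $r$, the sharp upper bound needs $n\ge d\log^4d$.

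**4. Application to Gaussian factor models.** The lower bound above concerns the worst case. We now show that the same sample size governs row space recovery for a typical matrix. Let $X=UV^T$, where $U\in\mathbb R^{n\times r}$ and $V\in\mathbb R^{d\times r}$ have independent standard normal entries. Let $P$ be the orthogonal projection onto the row space of $X$. An estimator $\hat P$ is an orthogonal projection of rank $r$, and $r^{-1}\operatorname{tr}(\hat PP)\in[0,1]$ measures its overlap with $P$.

THEOREM 4.1. *Let $k\le r/4$, $r\le d/4$ and $\theta=nk^2/(r^2d)$. Every estimator satisfies*

$$r^{-1}E\operatorname{tr}(\hat PP)\le C(\theta+r/d).$$

*If uRC is applied to the signs of the observed entries, and $\hat P$ projects onto its $r$ leading eigenvectors, then*

$$r^{-1}E\operatorname{tr}(\hat PP)\ge1-C(1/\theta+1/r+r/d).$$

Hence, when $r\to\infty$ and $r/d\to0$, the best possible overlap tends to zero if $\theta\to0$ and to one if $\theta\to\infty$.

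**5. Conclusions.** Pooling raw covariances is minimax optimal for one-sided matrix completion with any fixed number of entries per row and rank at least $k+3$. When $k$ grows, the risk decreases as $k^{-2}$ in the ranges of Corollary 3.4(b). For $k>r$, this rate is attained by adjusting for a fitted mean before the products are formed. The ranges listed in Remark 3 and the exact constant at the threshold in Theorem 4.1 remain open.

## APPENDIX A: CITED RESULTS

For a matrix $A$, let $\mathsf D(A)=\begin{pmatrix}0&A\\A^T&0\end{pmatrix}$.

A.1 [Hoeffding (1963)]. The expectation of a continuous convex function of a sum of $h$ draws from a finite list of real numbers is no larger without replacement than with replacement.

A.2 [Bernstein's inequality; Boucheron, Lugosi and Massart (2013)]. If $Y_i$ are independent and centered, and $\sum_iE|Y_i|^q\le q!\,vb^{q-2}/2$ for all integers $q\ge2$, then $P(|\sum_iY_i|>\sqrt{2vt}+bt)\le2e^{-t}$.

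A.3 [Grothendieck's inequality; Pisier (2012)]. If $U_j,V_l$ lie in the unit ball of a real Hilbert space, then $|\sum A_{jl}\langle U_j,V_l\rangle|\le2\|A\|_{\infty\to1}$.

A.4 [Tropp (2015)]. If $Y_i$ are independent positive semidefinite $d\times d$ matrices with $\|Y_i\|\le b$, then $E\|\sum Y_i\|\le2\|\sum EY_i\|+b\log d$.

A.5 [Brailovskaya and van Handel (2024)]. Let $Y$ be a sum of independent centered symmetric matrices, each of norm at most $b$. Let $\sigma^2=\|EY^2\|$, and let $\Gamma$ be the centered Gaussian matrix whose entries have the same covariance as those of $Y$. With $\overline{\operatorname{tr}}$ the normalized trace, for all integers $q\ge1$,

$$(E\,\overline{\operatorname{tr}}\,Y^{2q})^{1/(2q)}\le(E\,\overline{\operatorname{tr}}\,\Gamma^{2q})^{1/(2q)}+C(b^{1/3}\sigma^{2/3}q^{2/3}+bq).$$

A.6 [Davidson and Szarek (2001)]. A $d\times r$ standard Gaussian matrix with $r\le d$ has expected smallest singular value at least $\sqrt d-\sqrt r$. Its norm exceeds $\sqrt d+\sqrt r+t$ with probability at most $e^{-t^2/2}$.

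## APPENDIX B: PROOFS OF THEOREMS 3.1 AND 3.2

Condition on $\hat X$, and let $R=X-\hat X$ have rows $R_i$, so that $|R_{ij}|\le2$. The vectors

$$\zeta_{it}=\frac hd(z_{it}-x_i)=\sum_{j\in S_{it}}R_{ij}e_j-\frac hdR_i$$

are independent and centered. By A.1,

$$(\mathrm B.1)\qquad \|\zeta_{it}\|\le4\sqrt h,\qquad E\zeta_{it}\zeta_{it}^T\preceq\frac hd\operatorname{diag}(R_{i1}^2,\dots,R_{id}^2).$$

Expanding (2.1) gives

$$G=\Theta+E_1+\frac d\lambda W,\qquad W=\sum_i\zeta_{i1}\zeta_{i2}^T,\qquad E_1=\frac d{nh}\sum_i(x_i\zeta_{i2}^T+\zeta_{i1}x_i^T).$$

The summands of $E_1$ are independent and centered, so

$$(\mathrm B.2)\qquad d^{-2}E\|E_1\|_F^2\le\frac{2h}{\lambda}\cdot\frac{\|R\|_F^2}{nd}.$$

The operator norm of $W$ can be inflated by a few columns that are observed unusually often. We therefore first test $W$ against spread-out vectors only. Let $\alpha=\sqrt n/d\ge d^{-1/2}$ and

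$$K=\{u:\|u\|\le1,\ \|u\|_\infty\le\alpha\},\qquad\|W\|_K=\sup_{u,v\in K}u^TWv .$$

The splitting by coordinate size in the next proof is in the spirit of Feige and Ofek (2005).

LEMMA B.1. *For $x\ge1$, $P(\|W\|_K>Cx\sqrt\lambda)\le Cd^{-4x}$.*

PROOF. Fix $u$, and let $J_1,\dots,J_h$ be independent uniform column indices. By A.1, symmetrization and Khintchine's inequality, for $q\ge2$,

$$E|u^T\zeta_{it}|^q\le2^qq^{q/2}E\Big(\sum_{s=1}^hR_{iJ_s}^2u_{J_s}^2\Big)^{q/2}\le C^qq^{q/2}(\sqrt h\|u\|_\infty)^{q-2}\frac hd\|u\|^2 .$$

Multiply this by the corresponding bound for $v$, and use $q^q\le e^qq!$ and A.2. For fixed $u,v$, with probability at least $1-2e^{-t}$,

$$(\mathrm B.3)\qquad|u^TWv|\le C\big(\sqrt{\lambda t/d}\,\|u\|\|v\|+h\|u\|_\infty\|v\|_\infty t\big).$$

For integers $0\le b\le\log_4d$, put $s_b=4^{-b}d$. Let $M_b$ be the supremum of $u^TWv$ over pairs such that

$$u\in K,\qquad\|v\|\le1,\qquad\|v\|_\infty\le2^{b+1}/\sqrt d,$$

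and $u,v$ each have at most $s_b$ nonzero coordinates. For fixed supports, $u$ and $v$ range over symmetric convex bodies. Each body has a $1/4$-net in its own norm with at most $9^{s_b}$ points, and the supremum is at most twice the maximum over the nets. Including the choice of supports, there are at most $(9ed/s_b)^{2s_b}\le e^{7s_b(1+b)}$ pairs.

Apply (B.3) with $t=14xs_b(1+b)$, and note that $h\alpha\sqrt d=\sqrt\lambda$. This gives

$$M_b\le Cx\sqrt\lambda\,2^{-b}(1+b)$$

except with probability $2e^{-7xs_b(1+b)}$. Since $s_b(1+b)=s_b\log_4(4d/s_b)\ge\log_4d$, this probability is at most $2d^{-5x}$. The same bound holds for $W^T$.

For $u\in K$, order the coordinates by decreasing magnitude, and let $u_b$ keep those whose position lies in $(s_{b+1},s_b]$. Then $\|u_b\|_\infty\le2^{b+1}/\sqrt d$, and $u_{\ge b}=\sum_{a\ge b}u_a$ belongs to $K$ and has at most $s_b$ nonzero coordinates. Decompose $v\in K$ in the same way. Since

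$$u^TWv=\sum_bu_{\ge b}^TWv_b+\sum_bu_b^TWv_{\ge b+1},$$

summing the bounds over $b$ proves the lemma. □

The use of Grothendieck's inequality for sparse random matrices is due to Guédon and Vershynin (2016) and Le, Levina and Vershynin (2017). We need the following variant.

LEMMA B.2. *If $\|W\|_K\le\beta$, then $W=W'+W''$ with $\|W'\|\le4\beta$ and $\|W''\|_{\infty\to1}\le16\beta\sqrt d/\alpha$.*

PROOF. Let $Y$ be the Gram matrix of vectors $U_1,\dots,U_d,V_1,\dots,V_d$ of length at most one. Put $u_j=\|U_j\|$, $v_l=\|V_l\|$ and $N(u)=\max(\|u\|,\|u\|_\infty/\alpha)$. Applying A.3 to the matrix $(W_{jl}u_jv_l)$ gives

$$\langle\mathsf D(W),Y\rangle\le4\beta N(u)N(v)\le2\beta(\operatorname{tr}Y+2\alpha^{-2}).$$

So the maximum of $\langle\mathsf D(W)-2\beta\,\mathrm{Id},Y\rangle$ over $Y\succeq0$ with diagonal at most one is at most $4\beta\alpha^{-2}$. This semidefinite program and its dual are strictly feasible. Hence there is a nonnegative diagonal matrix $D=\operatorname{diag}(D_1,\dots,D_d,D_1',\dots,D_d')$ with

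$$\mathsf D(W)\preceq2\beta\,\mathrm{Id}+D,\qquad\operatorname{tr}D\le4\beta\alpha^{-2}\le4\beta d .$$

It follows, by rescaling $u$ against $v$, that for all $u,v$,

$$|u^TWv|^2\le\sum_j(2\beta+D_j)u_j^2\cdot\sum_l(2\beta+D_l')v_l^2 .$$

Let $W'$ keep the entries with $D_j\le2\beta$ and $D_l'\le2\beta$. Then $\|W'\|\le4\beta$. The remainder is the sum of two blocks, one supported on rows with $D_j>2\beta$ and one on columns with $D_l'>2\beta$. Each has $\infty\to1$ norm at most $(2\operatorname{tr}D)^{1/2}(2\beta d+\operatorname{tr}D)^{1/2}\le8\beta\sqrt d/\alpha$. □

LEMMA B.3. *There are an absolute constant $C_*$ and an event $\Omega$ such that*

$$(\mathrm B.4)\qquad E[(\|W\|_F^2+\lambda d)1_{\Omega^c}]\le C\lambda,$$

*and, on $\Omega$, $W=W'+W''$ with $\|W'\|\le C_*\sqrt\lambda$ and $\|W''\|_{\infty\to1}\le Chd$. If $n\ge d\log^4d$, then $\Omega$ can be chosen so that $W''=0$.*

PROOF. Take $\Omega=\{\|W\|_K\le C\sqrt\lambda\}$, with $C$ from Lemma B.1. The decomposition follows from Lemma B.2, because $\sqrt{\lambda d}/\alpha=hd$. Since $K$ contains the ball of radius $d^{-1/2}$, we have $\|W\|_F^2\le d^3\|W\|_K^2$. Integrating the tail bound of Lemma B.1 gives (B.4).

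Now let $n\ge d\log^4d$, and apply A.5 to $\mathsf D(W)$ with $q=\lceil\log d\rceil+1$. By (B.1), we may take $b=16h$, and $\sigma^2\le16\lambda$. The covariance matrix of the entries of $W$ is

$$\sum_iE\zeta_{i1}\zeta_{i1}^T\otimes E\zeta_{i2}\zeta_{i2}^T\preceq16(\lambda/d)\,\mathrm{Id}.$$

Adding an independent Gaussian matrix therefore turns the Gaussian counterpart of $W$ into a matrix with independent entries of variance $16\lambda/d$. By Jensen's inequality and A.6, the Gaussian term in A.5 is at most $C\sqrt\lambda$. Hence

$$(E\|W\|^{2q})^{1/(2q)}\le C(\sqrt\lambda+hq^2)\le C'\sqrt\lambda .$$

Take $\Omega=\{\|W\|\le eC'\sqrt\lambda\}$. Markov's inequality gives $E[\|W\|^21_{\Omega^c}]\le C\lambda d^{-2}$, which implies (B.4). □

PROOF OF THEOREM 3.1. We adapt the argument of Koltchinskii, Lounici and Tsybakov (2011). Let $A=\hat\Theta-B$, $E'=(d/\lambda)W'$ and $E''=(d/\lambda)W''$. On $\Omega$ we have $\|E'\|\le\tau$, and the projection property of (2.2) gives

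$$\|A\|_F^2\le\langle\Theta-B+E_1,A\rangle+\langle E'-\tau\,\mathrm{Id},A\rangle+\langle E'',A\rangle .$$

Let $\Pi$ project onto the kernel of $B$. Then $\Pi A\Pi=\Pi\hat\Theta\Pi\succeq0$, so $\langle E'-\tau\,\mathrm{Id},\Pi A\Pi\rangle\le0$. The matrix $A-\Pi A\Pi$ has rank at most $2\operatorname{rank}(B)$ and Frobenius norm at most $\|A\|_F$. Thus the second term is at most $2\tau\{2\operatorname{rank}(B)\}^{1/2}\|A\|_F$. Elements of $\mathcal C$ are Gram matrices of vectors in the unit ball, so by A.3 the third term is at most $4\|E''\|_{\infty\to1}$. Hence, on $\Omega$,

$$\|\hat\Theta-\Theta\|_F^2\le C\{\|B-\Theta\|_F^2+\|E_1\|_F^2+\tau^2\operatorname{rank}(B)+\|E''\|_{\infty\to1}\}.$$

On $\Omega^c$, we use that projection onto $\mathcal C$ is nonexpansive and $\Theta\in\mathcal C$:

$$\|\hat\Theta-\Theta\|_F\le\|E_1\|_F+(d/\lambda)\|W\|_F+\tau\sqrt d .$$

Combining these bounds with (B.2) and Lemma B.3, we obtain

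$$(\mathrm B.5)\qquad E\,\mathcal L(\hat\Theta,\Theta)\le C\Big\{\mathcal L(B,\Theta)+\frac{\operatorname{rank}(B)+1}\lambda+\frac h\lambda\cdot\frac{\|R\|_F^2}{nd}+\frac h\lambda1_{\{n<d\log^4d\}}\Big\}.$$

This proves (3.1), and $B=\Theta$ gives the bound $C(r+k)/\Lambda$.

For the other bound, let $B$ retain the eigenvalues of $\Theta$ above $d/\sqrt\Lambda$. Then $0\preceq B\preceq\Theta$, so $B\in\mathcal C$. Since $\operatorname{tr}\Theta\le d$, we have $\operatorname{rank}(B)\le\sqrt\Lambda$ and $\mathcal L(B,\Theta)\le\Lambda^{-1/2}$. Finally, $k\le\sqrt\Lambda$ because $n\ge d$. □

PROOF OF THEOREM 3.2. The rows of $(h/d)(Z_0-X)$ are vectors of the form $\zeta_{it}$ with $R=X$. By (B.1) and A.4,

$$E\|Z_0-X\|^2\le C(d/h)^2(nh/d+h\log d)\le Cnd/h .$$

The best rank $r$ approximation of $Z_0$ differs from $X$ by a matrix of rank at most $2r$ and norm at most $2\|Z_0-X\|$. Clipping does not increase the Frobenius error, so $E\|R\|_F^2\le Crnd/h$. Take $B=\Theta$ in (B.5) and average over $\hat X$. □

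## APPENDIX C: PROOFS OF THEOREM 3.3 AND COROLLARY 3.4

The observations are exact, so the noise that hides the unknown parameter must itself be bounded and of low rank. The first lemma supplies such noise. Let $r_0=\lfloor r/4\rfloor$ and

$$(\mathrm C.1)\qquad w=\sum_{a\ge0}10^{-a}e_{g_a}\in\mathbb R^{r_0},$$

where the $g_a$ are independent and uniform on $\{1,\dots,r_0\}$. Note that $\|w\|_1=10/9$.

LEMMA C.1. *If $F$ is a subspace with $\dim F+1\le r_0/300$, then $E\operatorname{dist}(w,F)^{-2}\le18$.*

PROOF. Fix $y$. If $\operatorname{dist}(e_g,y+F)\le1/2$, the projection of $e_g$ onto $F+\mathbb Ry$ has squared length at least $3/4$. These squared lengths sum over $g$ to at most $\dim F+1$. So a uniformly chosen $g$ has this property with probability at most $1/200$.

Let $w^{(a)}$ be the sum of the terms of (C.1) up to index $a$, with $w^{(-1)}=0$. Then $\|w-w^{(a)}\|\le10^{-a}/9$. If $\operatorname{dist}(w,F)\le10^{-M}/3$, then for every $a\le M$,

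$$\operatorname{dist}(e_{g_a},-10^aw^{(a-1)}+F)\le1/3+1/9<1/2 .$$

Successive conditioning bounds the probability of this event by $200^{-(M+1)}$. The expectation is therefore at most $9+9\sum_{M\ge0}2^{-(M+1)}=18$. □

We now construct a random matrix. Its parameters are integers $m,T\ge1$ with $mT\le r_0$, a set $\mathcal J$ of at most $d/2$ columns, and a number $\eta>0$.

Let $d_1$ be the largest power of two not exceeding $d/(2m)$, so that $d_1>d/(4m)\ge T$. Choose disjoint sets $\mathcal A_1,\dots,\mathcal A_m$ of $d_1$ columns outside $\mathcal J$. Their union $\mathcal A$ has more than $d/4$ elements. Let $H$ consist of $T$ rows of a Hadamard matrix of order $d_1$, and identify its columns with each $\mathcal A_g$.

The unknown parameter is an array $\omega=(\omega_{jgt})$ of independent fair signs, indexed by $j\in\mathcal J$, $g\le m$ and $t\le T$. Each $j\in\mathcal J$ also receives an independent uniform index $\gamma_j\le r_0$ and an independent copy $w_j$ of (C.1).

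Each row independently draws uniform types $t_1,\dots,t_m\in\{1,\dots,T\}$, fair signs $\epsilon_1,\dots,\epsilon_m$, and vectors $\xi,\xi'\in\mathbb R^{r_0}$. The coordinates of $\xi$ and $\xi'$ are independent with density $\cos^2(\pi x/2)$ on $[-1,1]$. The entries of the row are

$$(\mathrm C.2)\qquad x_l=\epsilon_gH_{t_gl}\quad(l\in\mathcal A_g),\qquad x_j=\eta\sum_{g=1}^m\epsilon_g\omega_{jgt_g}+\frac{\xi_{\gamma_j}}4+\frac{\langle w_j,\xi'\rangle}8\quad(j\in\mathcal J),$$

and zero elsewhere. The matrix has rank at most $mT+2r_0\le r$. The last two terms of $x_j$ sum to at most $1/2$ in absolute value.

We reveal all $\gamma_j$, $w_j$ and signs $\epsilon_g$ to the statistician. Let $I_1$ be the mutual information between $\omega$ and the observed entries of one row, conditional on these variables and on the observed set $S$. For $j\in S\cap\mathcal J$, let $\delta_j$ be the distance of $w_j$ from the span of the other $w_{j'}$, $j'\in S\cap\mathcal J$.

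LEMMA C.2. (a) *If $m=T=1$, then $I_1\le CE\sum_{j\in S\cap\mathcal J}\min(1,\eta^2/\delta_j^2)$.*

(b) *If $m=k\le r_0/300$ and $k\eta^2\le1$, then $I_1\le Cmk\eta^2/T$.*

PROOF. Condition throughout on $S$ and the revealed variables, and absorb the signs $\epsilon_g$ into $\omega$. We use two elementary facts. First, shifting $\xi$ or $\xi'$ by a vector $v$ changes its law by a squared Hellinger distance at most $\pi^2\|v\|^2/4$. This follows by differentiating the square root of the density. Second, suppose that $a$ is a fair sign and $Y$ has density $p_a=\bar p\,(1+a\psi)$ given $a$. Then

$$(\mathrm C.3)\qquad I(a;Y)\le\int\psi^2\bar p\le\int(\sqrt{p_+}-\sqrt{p_-})^2 .$$

For $\mathcal V\subset S\cap\mathcal J$ and independent fair signs $a=(a_j)_{j\in\mathcal V}$, put

$$\tilde y_j=\eta a_j1_{\{j\in\mathcal V\}}+\langle w_j,\xi'\rangle/8,\qquad j\in S\cap\mathcal J .$$

Flipping $a_j$ has the same effect as shifting $\xi'$ by a vector of length $16\eta/\delta_j$ orthogonal to the other $w_{j'}$. By independence of the signs and (C.3),

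$$(\mathrm C.4)\qquad\Delta:=I(a;\tilde y)\le\sum_{j\in\mathcal V}I(a_j;\tilde y\mid a_{-j})\le C\sum_{j\in\mathcal V}\min(1,\eta^2/\delta_j^2).$$

Part (a) follows with $\mathcal V=S\cap\mathcal J$, since the observed entries in $\mathcal J$ equal $\tilde y$ plus independent noise.

For (b), the arrays belonging to different $g$ are independent. So the information is at most the sum over $g$ of the information about the $g$th array when the other arrays and types are revealed. Fix $g$ and drop it from the notation. What remains of the row is

- the vector $A$ of entries in $S\cap\mathcal A_g$, a function of the type $t$ with at most $2^N$ values, where $N=|S\cap\mathcal A_g|$;
- the variables $\eta\omega_{jt}+\xi_{\gamma_j}/4+\langle w_j,\xi'\rangle/8$, for $j\in S\cap\mathcal J$.

Let $\mathcal U$ contain those $j\in S\cap\mathcal J$ whose index $\gamma_j$ is shared with no other member of $S\cap\mathcal J$, and let $\mathcal V$ contain the rest. Define $\tilde y$ with $a_j=\omega_{jt}$, and put $y_j'=\eta\omega_{jt}+\xi_{\gamma_j}/4$ for $j\in\mathcal U$. The row is a function of $(A,\tilde y,y')$ and independent noise.

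The vector $y'$ is independent of $(\omega_{\mathcal V},t,\tilde y)$, and $\omega_{\mathcal V}$ is independent of $A$. By the chain rule, the information is at most

$$I(\omega_{\mathcal V};\tilde y\mid A)+I(\omega_{\mathcal U};y'\mid A,\tilde y,\omega_{\mathcal V}).$$

Moreover, $a$ is independent of $t$, and $\tilde y$ depends on $(\omega_{\mathcal V},t)$ only through $a$. Therefore

$$(\mathrm C.5)\qquad I(\omega_{\mathcal V};\tilde y\mid A)+I(t;\tilde y\mid A,\omega_{\mathcal V})=\Delta .$$

In particular, the first term is at most $\Delta$.

For the second term, let $(p_t)$ be the law of $t$ given $(A,\tilde y,\omega_{\mathcal V})$. Relative to its marginal law, under which its coordinates are independent, $y'$ has conditional density

$$\sum_tp_t\prod_{j\in\mathcal U}\{1+\omega_{jt}\psi(y_j')\}$$

given $\omega_{\mathcal U}$. Here $E\psi^2\le C\eta^2$ by (C.3). Bound the Kullback–Leibler divergence by the chi-squared divergence and average over $\omega_{\mathcal U}$. Products of distinct types average to one, so the second term is at most

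$$E\sum_tp_t^2\,\{(1+C\eta^2)^k-1\}\le Ck\eta^2E\sum_tp_t^2 .$$

Let $(\pi_t)$ be the law of $t$ given $A$ alone. It is uniform on one of at most $2^N$ cells, so $E\sum_t\pi_t^2\le2^N/T$. Also,

$$p_t^2\le8\pi_t^2+8(\sqrt{p_t}-\sqrt{\pi_t})^2 .$$

Squared Hellinger distance is bounded by Kullback–Leibler divergence, so (C.5) yields $E\sum_tp_t^2\le8\cdot2^N/T+8\Delta$. The information about the $g$th array is thus at most $C(\Delta+k\eta^22^N/T)$.

It remains to average over $S$, $\gamma$ and $w$. By A.1, $E2^N\le(1+d_1/d)^k\le e^{1/2}$. Each $j$ lies in $\mathcal V$ with probability at most $k/r_0\le1/T$, independently of the vectors $w_{j'}$. Hence (C.4) and Lemma C.1 give $E\Delta\le Ck\eta^2/T$. Summing over $g$ completes the proof. □

PROOF OF THEOREM 3.3. Take

$$\eta^2=c_1T^2d/(nk),$$

where the absolute constant $c_1$ is chosen small, and $c_0$ is then chosen small depending on $c_1$. The other parameters are as follows.

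1. If $k\le r_0/300$ and $n\ge d\ell$, take $m=k$, $T=\lfloor\min\{r_0/k,\sqrt{n/(d\ell)}\}\rfloor$ and $|\mathcal J|=\lfloor d/2\rfloor$. Then $\eta^2\le c_1/(k\ell)$.
2. If $k\le r_0/300$ and $n<d\ell$, take $m=T=1$ and $|\mathcal J|=\lfloor d/2\rfloor$.
3. If $k>r_0/300$, take $m=T=1$ and $|\mathcal J|=\lfloor r_0d/(3000k)\rfloor$. In this case the hypothesis forces $r\ge c_0^{-1}\log(nk/d)$, and $|\mathcal J|\asymp rd/k$.

In all three cases,

$$(\mathrm C.6)\qquad I_1\le Cm\,\frac{k|\mathcal J|}d\,\frac{\eta^2}T .$$

Case 1 is Lemma C.2(b), and case 2 follows from Lemmas C.1 and C.2(a). In case 3, condition on $j\in S$ for some $j\in\mathcal J$. The number of other elements of $S\cap\mathcal J$ has mean at most $r_0/3000$. By A.1 and Chernoff's bound, $|S\cap\mathcal J|>r_0/300$ has conditional probability at most $Ce^{-cr}$, which is at most $\eta^2$ when $c_0$ is small. Outside this event Lemma C.1 applies, and (C.6) follows from Lemma C.2(a).

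The rows are independent given $(\omega,\gamma,w)$, so the data carry information at most $nI_1$ about $\omega$. For small $c_1$, this is at most $|\mathcal J|mT/4$. By Pinsker's inequality and independence of the signs, $E\|E(\omega\mid\text{data})\|^2\le2nI_1$. Every real-valued estimator of $\omega$ therefore has expected squared error at least $|\mathcal J|mT/2$.

Let $\Sigma$ be the conditional expectation of $\Theta$ given $(\omega,\gamma,w)$. For $j\in\mathcal J$ and $l\in\mathcal A_g$,

$$\Sigma_{jl}=\frac\eta T\sum_t\omega_{jgt}H_{tl}.$$

Write $\|\cdot\|_\circ$ for the Frobenius norm of the block $\mathcal J\times\mathcal A$, and $Q=|\mathcal J||\mathcal A|$. The linear map from $\omega$ to this block of $\Sigma$ multiplies squared norms by $\eta^2d_1/T^2$. Projecting onto its range shows that every estimator satisfies

$$E\|\hat\Theta-\Sigma\|_\circ^2\ge Q\eta^2/(2T).$$

Since $Ex_j^2\le m\eta^2+1/4\le1$, we also have $E\|\Theta-\Sigma\|_\circ^2\le Q/n$.

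Let $\Omega_1$ be the event that the first term of $x_j$ in (C.2) is at most $1/2$ in absolute value for all rows and all $j$. On $\Omega_1$, $X\in\mathcal X_r$. The event is certain in cases 2 and 3, and in case 1 when $\ell=k$. Otherwise $m\eta^2\le c_1/\log n$, and Hoeffding's inequality gives

$$P(\Omega_1^c)\le2nd\,e^{-1/(8m\eta^2)}\le1/n .$$

We may assume that the entries of $\hat\Theta$ lie in $[-1,1]$, and $|\Sigma_{jl}|\le1$ on the block. Consequently,

$$\sup_{X\in\mathcal X_r}E\|\hat\Theta-\Theta\|_F^2\ge E[\|\hat\Theta-\Theta\|_\circ^21_{\Omega_1}]\ge Q\Big(\frac{\eta^2}{4T}-\frac3n\Big)\ge\frac{Q\eta^2}{8T},$$

where the last step uses $k\le c_0d$. Thus $\mathcal R\ge cT|\mathcal J|/(nk)$.

This bound has order $\min\{r/\Lambda,(\ell\Lambda)^{-1/2}\}$ in case 1. In case 2 it has order $d/(nk)$, which is at least $(\ell\Lambda)^{-1/2}$. In case 3 it has order $r/\Lambda$. □

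PROOF OF COROLLARY 3.4. In (b), the condition on $n$ gives $r/\Lambda\le(\ell\Lambda)^{-1/2}$. The claim follows from Theorem 3.3, together with Theorem 3.1 if $k\le r$ and Theorem 3.2 if $k>r$.

In (a), the upper bound is Theorem 3.1. If $r\ge k/c_0$, the lower bound is Theorem 3.3, since $\ell\le k$. For $k+3\le r<k/c_0$, it suffices to prove $\mathcal R\ge c(k)d/n$.

Use (C.2) with $m=T=1$ and $|\mathcal J|=\lfloor d/2\rfloor$, and omit the term $\xi_{\gamma_j}/4$. Take $\xi'\in\mathbb R^{k+2}$, and let $w_j$ be uniform on the sphere of radius $(k+2)^{-1/2}$. Then $\|w_j\|_1\le1$ and the rank is at most $k+3$. Each $\delta_j$ is the length of the projection of $w_j$ onto an independent subspace of dimension at least three, so $E\delta_j^{-2}\le C(k)$. Lemma C.2(a) gives $I_1\le C(k)\eta^2$. The preceding proof now applies with $\eta^2=c(k)d/n$, provided $d\ge d_0(k)$. □

## APPENDIX D: PROOF OF THEOREM 4.1

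*The first bound.* Given $V$ and the observed set $S$, the observed entries of a row, divided by $\sqrt r$, have law $N(0,V_SV_S^T/r)$. Here $V_S$ consists of the rows of $V$ indexed by $S$. Comparison with $N(0,\mathrm{Id})$ bounds the information in one row by

$$-\frac12E\log\det(V_SV_S^T/r)=\frac12\sum_{j=0}^{k-1}E\log\frac r{\chi^2_{r-j}}\le\frac12\sum_{j=0}^{k-1}\log\frac r{r-j-2}\le\frac{Ck^2}r .$$

Write $V=O(V^TV)^{1/2}$, so that $P=OO^T$. The two factors are independent. By rotation invariance and A.6, $E(V\mid O)=\kappa O$ with $\kappa\ge\sqrt d/2$. For any fixed projection $\Pi$ of rank $r$, Jensen's inequality gives

$$E\exp\{d\operatorname{tr}(\Pi P)/16\}\le E\exp\{\|\Pi V\|_F^2/4\}=2^{r^2/2}.$$

The variational formula for mutual information now yields

$$(d/16)\,E\operatorname{tr}(\hat PP)\le Cnk^2/r+r^2,$$

which is the first bound.

*The second bound.* Let $v_j$ be the rows of $V$ and $\rho_{jl}=\langle v_j,v_l\rangle/(\|v_j\|\|v_l\|)$. Then $B=(2/\pi)\rho$ belongs to $\mathcal C$ and has rank $r$. Let $\Theta^s$ be the second moment matrix of $\operatorname{sign}(X)$. Given $V$, its entries have mean $(2/\pi)\arcsin\rho_{jl}$ and variance at most $1/n$. Since $|\arcsin x-x|\le|x|^3$ and $E\rho_{jl}^6\le15/r^3$ for $j\ne l$,

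$$E\,\mathcal L(B,\Theta^s)\le C(r^{-3}+d^{-1}).$$

Lengths and directions of Gaussian vectors are independent, which gives $E\,\mathcal L(\rho,VV^T/r)\le C(r^{-2}+d^{-1})$. In addition,

$$E\,\mathcal L(VV^T/r,\,dP/r)=(dr)^{-2}E\|V^TV-d\,\mathrm{Id}\|_F^2\le C/d .$$

Apply (3.1) to $\operatorname{sign}(X)$, conditionally on $(U,V)$. Together with the last three bounds, it gives

$$E\Big\|\frac{\pi r}{2d}\hat\Theta-P\Big\|_F^2\le Cr^2\Big(\frac r\Lambda+\frac1{r^2}+\frac1d\Big).$$

The matrix $\hat P$ is a nearest rank $r$ projection to $\pi r\hat\Theta/(2d)$, so $E\|\hat P-P\|_F^2$ is at most four times the left side. The identity $\|\hat P-P\|_F^2=2r-2\operatorname{tr}(\hat PP)$ completes the proof. □
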